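\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calA}{\mathcal A}
\newcommand{\calH}{\mathcal H}
\newcommand{\calM}{\mathcal M}
\newcommand{\calT}{\mathcal T}
\newcommand{\frh}{\mathfrak h}
\newcommand{\frs}{\mathfrak s}
\newcommand{\frsp}{\mathfrak{sp}}
\newcommand{\op}{\operatorname}
\newcommand{\Sp}{\op{Sp}}
\newcommand{\GSp}{\op{GSp}}
\newcommand{\GL}{\op{GL}}
\newcommand{\MT}{\op{MT}}
\newcommand{\rk}{\op{rk}}
\newcommand{\pr}{\op{pr}}
\newcommand{\diag}{\op{diag}}
\newcommand{\Zar}{\mathrm{Zar}}
\renewcommand{\Im}{\op{Im}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{mthm*}{Main Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
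\newtheorem{ntn}[thm]{Notation}

\title{How many periods determine a Riemann surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine which sets of entries of the period matrix are moduli for a very general curve of genus $g\ge 4$. Any $3g-3$ entries are local coordinates at a general point of Teichm\"uller space, and any $3g-2$ entries determine a very general curve among all curves of genus $g$. The second number is optimal: for a residual set of marked curves, the curves with the same $3g-3$ entries are dense in the moduli space. We also show that the imaginary part of the period matrix determines almost every curve, up to complex conjugation, if and only if $g\ge 10$.
\end{abstract}
\maketitle

\section{Introduction}
All curves in this paper are smooth, connected, complex and projective, of genus $g\ge4$. A point $x$ of the Teichm\"uller space $\calT_g$ is a curve $X$ with a marking, and it has a normalized period matrix $\tau(x)$. For a set $S$ of pairs $(i,j)$ with $1\le i\le j\le g$ we put $\tau_S:=(\tau_{ij})_{(i,j)\in S}$. We prove the following.

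\begin{mthm*}
Let $g\ge 4$, and let $S$ be any set of pairs as above.
\begin{itemize}
\item[(a)] If $|S|=3g-3$, then $\tau_S$ is a system of local coordinates at every point of $\calT_g$ outside a proper closed analytic subset.
\item[(b)] If $|S|\ge 3g-2$ and $x\in\calT_g$ is very general, then for every $x'\in\calT_g$ the equality $\tau_S(x')=\tau_S(x)$ implies $X'\cong X$. More precisely, if $X'\not\cong X$, then there are at most $3g-3$ pairs $i\le j$ for which the number $\tau_{ij}(x)$ occurs anywhere in the matrix $\tau(x')$.
\item[(c)] If $|S|\le 3g-3$, then for all $x$ in a residual subset of $\calT_g$ the curves $X'$ that admit a marking with $\tau_S(x')=\tau_S(x)$ are dense in the moduli space $\calM_g$, in the analytic topology.
\end{itemize}
\end{mthm*}
Here \emph{very general} means outside a countable union of locally closed complex submanifolds of positive codimension, and a set is \emph{residual} if it contains a countable intersection of dense open sets. The very general points form a residual set, so the conclusion of (b) fails for every $S$ with fewer than $3g-2$ elements.

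\medskip
Riemann counted $3g-3$ moduli for a curve of genus $g$, while the period matrix has $g(g+1)/2$ entries on or above the diagonal. Torelli~\cite{torelli} proved that all the entries together determine the curve. Rauch~\cite{rauch55} showed that near a non-hyperelliptic marked curve \emph{some} $3g-3$ of them already do so, and Ahlfors~\cite{ahlfors} used periods to construct the complex structure of $\calT_g$; this history is told in~\cite{rauch65}. Rauch's criterion is that $\tau_S$ is a coordinate system at $x$ exactly when the products $\omega_i\omega_j$, $(i,j)\in S$, of the normalized holomorphic differentials form a basis of $H^0(X,2K_X)$. Max Noether's theorem provides such a set $S$, but does not say which one it is.

Two questions are left open by these results. The first is which sets of $3g-3$ periods are local moduli. The second is how many periods are needed in Torelli's theorem, where the two curves are not assumed to be close to each other. Wolper~\cite{wolperplane,wolperinfo} took up these questions in connection with the compression of period matrices. For smooth plane curves he found a basis of quadratic differentials among the products that correspond to four columns, and he points out in~\cite[\S4]{wolperinfo} that apart from such special cases it is not known which sets of entries are moduli.

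One might expect the answer to depend on the shape of $S$. Near a product of elliptic curves, for example, the six periods $\tau_{ij}$ with $1\le i<j\le 4$ satisfy an algebraic relation to leading order, which goes back to Poincar\'e~\cite{poincare} (see also~\cite{fay}). The Main Theorem answers both questions for very general curves, and shows that only the cardinality of $S$ matters. In particular an exact relation among the periods of curves must involve at least $3g-2$ of them. Rauch's theorem is sometimes quoted without the hypothesis that the two marked curves are close, as in~\cite[Thm.~4.1]{wolperinfo}. Parts (a) and (c) show that this hypothesis cannot be dropped.

\smallskip
Our proof applies equally to algebraically independent polynomials in the periods. It also has a real counterpart, in which $\overline X$ denotes the complex conjugate curve.

\begin{thm}\label{thm:real}
Let $f=(f_1,\ldots,f_n)$ be algebraically independent real polynomials in the real and imaginary parts of the entries of a symmetric $g\times g$ matrix, with $n\ge 6g-5$. Then for all $x\in\calT_g$ outside a countable union of real analytic submanifolds of positive codimension, and for all $x'\in\calT_g$, the equality $f(\tau(x'))=f(\tau(x))$ implies that $X'$ is isomorphic to $X$ or to $\overline X$.
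\end{thm}

\begin{cor}\label{cor:im}
The matrix $\Im\tau(x)$ determines $X$ up to complex conjugation for almost every $x\in\calT_g$ if and only if $g\ge 10$.
\end{cor}

In Section 6 we deduce two further corollaries, one on bases of quadratic differentials and one on recovering a plane domain from its capacitance coefficients. We do not describe the exceptional sets explicitly, but Theorem~\ref{thm:common} bounds their dimension when curves are compared up to isogeny of their Jacobians.

\smallskip
The main tool for (a) and (b) is the Ax--Schanuel theorem of Mok, Pila and Tsimerman~\cite{mpt}. The idea of using it to show that an algebraic condition on periods cuts out a locus of the expected dimension is well established; see for instance Andr\'e, Corvaja and Zannier with the appendix by Gao~\cite{acz}, Eterovi\'c and Scanlon~\cite{es}, and Grushevsky, Mondello, Salvati Manni and Tsimerman~\cite{gmst}. Part (a) is a direct application of this idea. For (b) we apply the theorem to pairs of curves. A large family of pairs with $3g-2$ common periods turns out to consist of curves with isogenous Jacobians, and a theorem of Bardelli and Pirola~\cite{bp} then identifies the two curves. Part (c) comes from the accumulation of orbits of $\Sp(2g,\ZZ)$ on the boundary of Siegel space. Accumulation on the Shilov boundary was used in a similar way by Eterovi\'c and Zhao~\cite{ez}.

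\smallskip
Section 2 sets up the notation and collects the facts on period matrices that we need. In Section 3 we recall the Ax--Schanuel theorem and derive a dimension estimate from it. Section 4 applies the estimate to curves with periods in common, and contains the proof of Theorem~\ref{thm:real}. Section 5 treats the orbits near the boundary. The Main Theorem and the corollaries are proved in Section 6.

\section{Period matrices and isogenies}
We put $d:=3g-3$ and $N:=g(g+1)/2$, so that $d<N$. We identify $\CC^N$ with the space of symmetric $g\times g$ matrices. It contains the Siegel space $\calH_g$ as the open set where the imaginary part is positive definite. Let $\Gamma:=\Sp(2g,\ZZ)$ and $\calA_g:=\Gamma\backslash\calH_g$. We write $q$ for the quotient map $\calH_g^m\to\calA_g^m$, for any $m$, and $A_y$ for the abelian variety with period matrix $y\in\calH_g$.

The space $\calT_g$ is a connected complex manifold of dimension $d$, and $\tau:\calT_g\to\calH_g$ is holomorphic. The mapping class group surjects onto $\Gamma$, so the period matrices of the various markings of one curve form a full $\Gamma$-orbit. By Torelli's theorem each fiber of $\tau$ lies in one orbit of the mapping class group, and is therefore discrete.

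For a holomorphic map $\varphi$ from a connected manifold, $\rk\varphi$ denotes the maximal rank of its differential. Since $\tau$ has discrete fibers, its restriction to a connected complex submanifold of dimension $r$ has rank $r$.

\begin{lm}\label{lm:dense}
For any non-empty open $U\subset\calT_g$ the set $\tau(U)$ is Zariski dense in $\CC^N$.
\end{lm}
\begin{proof}
A polynomial that vanishes on $\tau(U)$ vanishes on $\tau(\calT_g)$, by the identity theorem. The latter set is stable under translation by integral symmetric matrices, so the polynomial is zero.
\end{proof}

A point $y\in\calH_g$ is \emph{Hodge generic} if the Mumford--Tate group $\MT(y)$ of $A_y$ is $\GSp_{2g}$. The other points are those where some additional rational tensor is a Hodge class. They form a countable union of sets $\calH_g\cap Y$, with $Y\subsetneq\CC^N$ algebraic.

\begin{ntn}
Let $f:\CC^N\to\CC^n$ be a polynomial map. We call $x\in\calT_g$ \emph{good for $f$} if $\tau(x)$ is Hodge generic and $df$ has rank $n$ at $\tau(x)$.
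\end{ntn}

The points that are not good form a countable union of closed analytic subsets of $\calT_g$. If the components of $f$ are algebraically independent, then $df$ has rank $n$ on a non-empty Zariski open set. In that case all these analytic subsets are proper by Lemma~\ref{lm:dense}, and a very general point is good.

We will use the following result; see also~\cite{mnp} for a generalization.

\begin{thm}[Bardelli--Pirola~\cite{bp}]\label{thm:bp}
Let $X$ be a very general curve of genus $g\ge4$. If $X'$ is a curve whose Jacobian $J(X')$ is isogenous to $J(X)$, then $X'\cong X$.
\end{thm}

Finally we record a standard decomposition, which holds in both the real and the complex analytic category. All manifolds are second countable, and submanifolds are locally closed.

\begin{lm}\label{lm:strata}
Let $p:M\to M'$ be an analytic map of manifolds, and let $R\subset M$ be an analytic subset. Then $R$ is a countable union of connected analytic submanifolds $V$ such that $p|_V$ has constant rank, and $p(V)$ is a submanifold whose dimension is this rank.
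\end{lm}
\begin{proof}
An analytic set is a countable union of connected analytic submanifolds. On each of them the rank of $p$ is maximal outside an analytic subset of smaller dimension. We cover the complement of that subset by countably many charts given by the constant rank theorem, and treat the subset by induction on the dimension.
\end{proof}

\section{The Ax--Schanuel theorem and a dimension estimate}
We refer to~\cite{moonen,uy} for weakly special subvarieties. A \emph{weakly special subdomain} of $\calH_g^m$ is an irreducible component $\Omega$ of the preimage of a weakly special subvariety of $\calA_g^m$. Points and $\calH_g^m$ itself are examples. We need two properties of such an $\Omega$.
\begin{itemize}
\item[(W1)] There is a connected semisimple $\QQ$-subgroup $H\subset\Sp_{2g}^m$ such that $\Omega$ is an orbit of $H(\RR)^+$, and such that the Mumford--Tate group $\MT(y)\subset\GSp_{2g}^m$ normalizes $H$ for every $y\in\Omega$.
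\item[(W2)] The Zariski closure of $\Omega$ in $(\CC^N)^m$ has the same dimension as~$\Omega$.
\end{itemize}

\begin{thm}[Mok--Pila--Tsimerman~\cite{mpt}]\label{thm:as}
Let $V$ be a connected complex manifold, let $\varphi:V\to\calH_g^m$ be holomorphic, and let $\Omega$ be the smallest weakly special subdomain that contains $\varphi(V)$. Then
$$
 \dim\varphi(V)^{\Zar}+\dim q(\varphi(V))^{\Zar}\ \ge\ \dim\Omega+\rk\varphi,
$$
where the Zariski closures are taken in $(\CC^N)^m$ and in $\calA_g^m$.
\end{thm}
This is~\cite[Thm.~1.1]{mpt} for the Shimura variety uniformized by $\Omega$, with the subvariety $W$ of that theorem taken to be the product of the two Zariski closures.

To use the theorem we have to find $\Omega$. Write $\varphi=(\varphi_1,\ldots,\varphi_m)$. We call the component $\varphi_i$ \emph{free} if
\begin{itemize}
\item[(F1)] it is not constant, and at least one of its values is Hodge generic;
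\item[(F2)] for each $j\ne i$ there is a $v\in V$ such that $A_{\varphi_i(v)}$ is not isogenous to $A_{\varphi_j(v)}$.
\end{itemize}
The next lemma is a form of Goursat's lemma.

\begin{lm}\label{lm:goursat}
If $\varphi_1,\ldots,\varphi_k$ are free, then $\Omega=\calH_g^k\times\Omega'$ for some subset $\Omega'\subset\calH_g^{m-k}$.
\end{lm}
\begin{proof}
Let $H$ be as in (W1), and let $\frh\subset\frsp_{2g}^{\oplus m}$ be its Lie algebra over $\QQ$. Fix $i\le k$. It is enough to show that $\frh$ contains the $i$-th summand.

Choose $y\in\varphi(V)$ with $y_i$ Hodge generic. The group $\MT(y)$ normalizes $\frh$ and projects onto $\MT(y_i)=\GSp_{2g}$. Hence $\pr_i(\frh)$ is an ideal of the simple Lie algebra $\frsp_{2g}$. It is not zero, because $\varphi_i$ is not constant, so $\pr_i(\frh)=\frsp_{2g}$. As $\frh$ is semisimple, the kernel of $\pr_i|_\frh$ has a complementary ideal $\frs$, and $\pr_i:\frs\to\frsp_{2g}$ is an isomorphism.

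Suppose that $\pr_j(\frs)\ne0$ for some $j\ne i$. Then $\pr_j|_\frs$ is injective, since $\frs$ is simple, and so it is bijective by dimension. Thus $\alpha:=\pr_j\circ(\pr_i|_\frs)^{-1}$ is an automorphism of $\frsp_{2g}$ defined over $\QQ$. The automorphism group of $\frsp_{2g}$ is $\op{PGSp}_{2g}$, so by Hilbert's Theorem 90 the map $\alpha$ is conjugation by some $\gamma\in\GSp_{2g}(\QQ)$.

Now let $y$ be any point of $\Omega$, and let $I_1,\ldots,I_m\in\frsp_{2g}(\RR)$ be the complex structures on $\RR^{2g}$ defined by its coordinates. The element $(I_1,\ldots,I_m)$ lies in the real Lie algebra of $\MT(y)$. This group is connected and normalizes $\frh$, so it preserves each of the finitely many ideals of $\frh$, and in particular $\frs$. It follows that
$$
 \alpha([I_i,\xi])=[I_j,\alpha(\xi)]\qquad\text{for all }\xi\in\frsp_{2g}(\RR).
$$
Hence $\alpha(I_i)-I_j$ is central, that is, $\gamma I_i\gamma^{-1}=I_j$. An integral multiple of $\gamma$ is then an isogeny from $A_{y_i}$ to $A_{y_j}$. This holds for all $y\in\Omega$, contradicting (F2). Therefore $\frs$ is the $i$-th summand.
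\end{proof}

\begin{prop}\label{prop:key}
Let $\varphi:V\to\calH_g^m$ be a holomorphic map from a connected manifold, such that $\varphi_1,\ldots,\varphi_k$ are free. Let $P:(\CC^N)^m\to\CC^n$ be a polynomial map that vanishes on $\varphi(V)$. Suppose that at some point $y\in\varphi(V)$ the differential of $P$ with respect to the first $k$ matrix variables has rank $n$. Then
$$
 \rk\varphi\ \le\ \dim q(\varphi(V))^{\Zar}-n.
$$
\end{prop}
\begin{proof}
By Lemma~\ref{lm:goursat} and (W2), the Zariski closure of $\Omega$ has the form $(\CC^N)^k\times Y$, with $kN+\dim Y=\dim\Omega$. By the implicit function theorem, the equation $P=0$ can be solved near $y$ for $n$ of the first $kN$ coordinates. So the zero set of $P$ in $(\CC^N)^k\times Y$ has dimension $\dim\Omega-n$ at $y$. It contains the irreducible variety $\varphi(V)^{\Zar}$, which passes through $y$. Thus $\dim\varphi(V)^{\Zar}\le\dim\Omega-n$, and the claim follows from Theorem~\ref{thm:as}.
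\end{proof}

\begin{rem}
The components $\varphi_{k+1},\ldots,\varphi_m$ are allowed to be constant, or to lie in proper special subvarieties. This is why the second curve in part (b) of the Main Theorem can be arbitrary.
\end{rem}

\section{Curves with periods in common}
We apply Proposition~\ref{prop:key} three times, with $m=1$, $2$ and $4$.

\begin{thm}\label{thm:local}
Let $f:\CC^N\to\CC^n$ be a polynomial map with algebraically independent components. At every point $x$ that is good for $f$, the fiber of $f\circ\tau$ through $x$ has dimension $\max(d-n,0)$. Consequently $\rk(f\circ\tau)=\min(n,d)$.
\end{thm}
\begin{proof}
Every irreducible component of the fiber has dimension at least $d-n$. Let $F$ be a component through $x$, of dimension $r>0$, and let $V$ be its smooth locus, which is a connected manifold. The points that are not good form a countable union of closed analytic sets. None of these contains $F$, since $x\in F$, so $V$ contains a good point.

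The map $\varphi:=\tau|_V$ has rank $r$, and it is free. We apply Proposition~\ref{prop:key} with $m=k=1$ and $P:=f-f(\tau(x))$. The set $q(\varphi(V))$ lies in the locus of Jacobians, which has dimension $d$, and so $r\le d-n$. This proves the first claim.

For the second claim, take a good point in the dense open set where the differential of $f\circ\tau$ has maximal rank. By the constant rank theorem the fiber has dimension $d-\rk(f\circ\tau)$ there.
\end{proof}

For pairs of curves we allow the two period matrices to be substituted into different polynomials, and the curves to range over a subvariety of $\calM_g$.

\begin{thm}\label{thm:common}
Let $Z\subset\calM_g$ be a closed algebraic subset of dimension $e$, with preimage $\calT_Z\subset\calT_g$, and let $f,f':\CC^N\to\CC^n$ be polynomial maps. Let $\Sigma$ be the set of points $x\in\calT_Z$ that are good for $f$, and for which there is an $x'\in\calT_Z$ such that
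\begin{equation}\label{eq:pair}
 f(\tau(x))=f'(\tau(x'))\quad\text{and}\quad J(X')\text{ is not isogenous to }J(X).
\end{equation}
Then $\Sigma$ is contained in a countable union of complex submanifolds of dimension at most $\max(2e-n,0)$.
\end{thm}
\begin{proof}
Let $R\subset\calT_Z\times\calT_Z$ be the analytic set defined by the equation in~\eqref{eq:pair}, and let $p_1,p_2$ be the two projections to $\calT_g$. We decompose $R$ by Lemma~\ref{lm:strata}, with respect to $p_1$. Then $\Sigma$ is covered by the manifolds $p_1(V)$, where $V$ runs over those pieces that contain a pair $(x,x')$ satisfying~\eqref{eq:pair} with $x$ good. Fix such a piece and such a pair, and suppose that $r:=\dim p_1(V)$ is positive.

Put $\varphi:=(\tau\circ p_1,\tau\circ p_2):V\to\calH_g^2$. The component $\varphi_1$ has rank $r$, so it is not constant. The point $(x,x')\in V$ shows that it satisfies the rest of (F1), and also (F2). The polynomial map $P(y_1,y_2):=f(y_1)-f'(y_2)$ vanishes on $\varphi(V)$, and its differential in $y_1$ has rank $n$ at $\varphi(x,x')$. Finally, $q(\varphi(V))$ lies in the image of $Z\times Z$, which has dimension $2e$. Proposition~\ref{prop:key}, with $m=2$ and $k=1$, gives $r\le\rk\varphi\le 2e-n$.
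\end{proof}

\begin{cor}\label{cor:torelli}
Let $f,f':\CC^N\to\CC^n$ be polynomial maps, where $n\ge 3g-2$ and the components of $f$ are algebraically independent. For very general $x\in\calT_g$ and all $x'\in\calT_g$, the equality $f(\tau(x))=f'(\tau(x'))$ implies $X'\cong X$.
\end{cor}
\begin{proof}
Take $Z=\calM_g$ in Theorem~\ref{thm:common}. Since $2d-n<d$, a very general $x$ is good and does not lie in $\Sigma$. Hence $J(X')$ is isogenous to $J(X)$, and Theorem~\ref{thm:bp} applies.
\end{proof}

\begin{rem}
Take $f=f'$ to be a set of $n$ entries, so that the good points are those with Hodge generic period matrix. Theorem~\ref{thm:common} shows that any $6g-6$ entries determine the isogeny class of $J(X)$ for all but countably many good $x$. It also shows that if $Z$ is irreducible, of dimension $e>0$, and contains a Hodge generic Jacobian, then any $e+1$ entries determine the isogeny class of the Jacobian of a very general member of $Z$, among the members of $Z$.
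\end{rem}

For the real statement we treat $\tau$ and its complex conjugate as independent variables. Let $\overline{\calT}_g$ be $\calT_g$ with the conjugate complex structure. The map $\sigma(x):=-\overline{\tau(x)}$ is holomorphic on $\overline{\calT}_g$, and $\sigma(x)$ is a period matrix of $\overline X$.

\begin{proof}[Proof of Theorem~\ref{thm:real}]
Write $f(y)=F(y,-\bar y)$, where $F:(\CC^N)^2\to\CC^n$ is a complex polynomial map. It is obtained from $f$ by an invertible complex linear change of variables, so its components are algebraically independent.

Let $R\subset\calT_g\times\calT_g$ be the real analytic set where $f(\tau(x))=f(\tau(x'))$, and decompose it by Lemma~\ref{lm:strata} with respect to $p_1$. We discard the images of the pieces on which $p_1$ is not a submersion, and also the points excluded in Theorem~\ref{thm:bp}. Let $(x,x')\in R$, with $x$ not discarded. Then $p_1$ has a local real analytic section with values in $R$ that passes through $(x,x')$. In other words, there are a neighborhood $U$ of $x$ and a real analytic map $s:U\to\calT_g$ with $s(x)=x'$ and $f\circ\tau\circ s=f\circ\tau$.

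The diagonal embedding $U\subset U\times\overline U$ is a complexification of $U$. Hence, on a small ball $V$ around $(x,x)$ in $U\times\overline U$, the map $s$ extends to a holomorphic map $s_1:V\to\calT_g$, and also to a holomorphic map $s_2:V\to\overline{\calT}_g$. We define $\varphi:V\to\calH_g^4$ by
$$
 \varphi(u,w):=\bigl(\tau(u),\ \sigma(w),\ \tau(s_1(u,w)),\ \sigma(s_2(u,w))\bigr).
$$
This map has rank $2d$, and its four components are period matrices of curves. Put $P:=F(y_1,y_2)-F(y_3,y_4)$. Then $P\circ\varphi$ vanishes on the diagonal, and therefore on all of $V$. By Lemma~\ref{lm:dense} the image of $(\varphi_1,\varphi_2)$ is Zariski dense in $(\CC^N)^2$. So the differential of $P$ in $(y_1,y_2)$ has rank $n$ at some point of $\varphi(V)$.

If $\varphi_1$ and $\varphi_2$ were both free, Proposition~\ref{prop:key} would give $2d\le 4d-n$, whereas $n\ge 2d+1$. Both components satisfy (F1). Hence there are $i\in\{1,2\}$ and $j\ne i$ such that $A_{\varphi_i(v)}$ and $A_{\varphi_j(v)}$ are isogenous for all $v\in V$. We cannot have $\{i,j\}=\{1,2\}$, because $u$ and $w$ vary independently, while an isogeny class contains only countably many points of $\calH_g$. So $j\in\{3,4\}$.

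Taking $v=(x,x)$, we find that one of $J(X),J(\overline X)$ is isogenous to one of $J(X'),J(\overline{X'})$. After conjugating if necessary, $J(X)$ is isogenous to $J(X')$ or to $J(\overline{X'})$. By Theorem~\ref{thm:bp}, the curve $X$ is isomorphic to $X'$ or to $\overline{X'}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:im}]
We have $N-(6g-5)=(g-1)(g-10)/2$. For $g\ge10$ we can therefore apply Theorem~\ref{thm:real} to the $N$ entries of $\Im\tau$. For $4\le g\le 9$ we have $N<6g-6=\dim_\RR\calT_g$. On the open set of full measure where $\Im\tau$ has maximal rank, its fibers are then manifolds of positive dimension, and each of them contains uncountably many non-isomorphic curves.
\end{proof}

\section{Orbits of the modular group near the boundary}
Let $\partial\calH_g$ be the boundary of $\calH_g$ in $\CC^N$. It consists of the symmetric matrices whose imaginary part is positive semidefinite and singular. Put $G:=\Sp(2g,\RR)$. By the theorem of Howe and Moore~\cite{hm}, every unbounded one-parameter subgroup $(a_t)$ of $G$ is mixing on $\Gamma\backslash G$. In particular, for any non-empty open sets $O,O'\subset G$,
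\begin{equation}\label{eq:mixing}
 \Gamma Oa_t\cap\Gamma O'\ne\emptyset\qquad\text{for all large }t.
\end{equation}
The next lemma is a standard consequence of this, and we include the proof.

\begin{lm}\label{lm:limit}
For any $y_0\in\calH_g$ the closure of $\Gamma y_0$ in $\CC^N$ contains $\partial\calH_g$.
\end{lm}
\begin{proof}
Let $b\in\partial\calH_g$, and let $k\ge1$ be the corank of $\Im b$. Put $b_0:=\diag(0_k,i1_{g-k})$. Then $b=h_1b_0$ for an element $h_1\in G$ of the form $y\mapsto LyL^t+M$, with $L\in\GL_g(\RR)$ and $M$ real and symmetric. Let $a_t\in G$ be the one-parameter subgroup that acts by
$$
 y\mapsto D_t\,y\,D_t,\qquad D_t:=\diag(e^{-t}1_k,1_{g-k}).
$$

Let $B\subset\CC^N$ be a neighborhood of $b$. The group $G$ acts continuously on the Lagrangian Grassmannian, which contains $\CC^N$ as an open subset. So there are open neighborhoods $O_1$ of $h_1$ and $B_0$ of $b_0$ with $O_1B_0\subset B$. As $t\to+\infty$, the first $k$ rows and columns of $a_ty$ tend to zero, uniformly for $y$ in a bounded set, while the remaining block does not change. Hence there is an open neighborhood $O_2$ of the identity in $G$ such that $a_tO_2\cdot(i1_g)\subset B_0$ for all large $t$.

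Write $y_0=h_0\cdot(i1_g)$ with $h_0\in G$, and apply~\eqref{eq:mixing} to $O_1$ and $h_0O_2^{-1}$. For large $t$ we obtain $o_1\in O_1$, $o_2\in O_2$ and $\gamma\in\Gamma$ with $o_1a_t=\gamma h_0o_2^{-1}$. Then $\gamma y_0=o_1a_to_2\cdot(i1_g)$ lies in $B$.
\end{proof}

The orbit $\Gamma y_0$ is discrete in $\calH_g$. It becomes dense, however, as soon as one coordinate is forgotten.

\begin{prop}\label{prop:orbit}
Let $f:\CC^N\to\CC^n$ be a polynomial map with $n<N$. For any $y_0\in\calH_g$ the set $f(\Gamma y_0)$ is dense in $f(\calH_g)$.
\end{prop}
\begin{proof}
Let $y_1\in\calH_g$. Since $n<N$, the fiber of $f$ through $y_1$ contains an irreducible affine algebraic curve $C$ through $y_1$. The domain $\calH_g$ is biholomorphic to a bounded domain, and bounded holomorphic functions on the normalization of $C$ are constant. So $C$ is not contained in $\calH_g$. Being connected, it contains a point $b\in\partial\calH_g$. By Lemma~\ref{lm:limit} there are $\gamma_\nu\in\Gamma$ with $\gamma_\nu y_0\to b$, and then $f(\gamma_\nu y_0)\to f(b)=f(y_1)$.
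\end{proof}

\section{Rauch and Torelli: proof of the main theorem}
\begin{proof}[Proof of the Main Theorem]
Let $n:=|S|$, and let $f:\CC^N\to\CC^n$ be the projection onto the entries in $S$, so that $\tau_S=f\circ\tau$.

(a) By Theorem~\ref{thm:local} the map $\tau_S:\calT_g\to\CC^d$ has rank $d$. Its Jacobian determinant is therefore not identically zero, and $\tau_S$ is a local biholomorphism outside the zero locus of this determinant.

(b) It is enough to prove the more precise claim. Suppose that $3g-2$ entries of $\tau(x)$, in distinct positions on or above the diagonal, occur in $\tau(x')$. Then $f_1(\tau(x))=f_2(\tau(x'))$, where $f_1$ is a list of $3g-2$ distinct coordinates on $\CC^N$, and $f_2$ is a list of $3g-2$ coordinates, possibly with repetitions. There are only finitely many such pairs $(f_1,f_2)$. A very general $x$ satisfies the conclusion of Corollary~\ref{cor:torelli} for all of them, and so $X'\cong X$.

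(c) Here $n\le d<N$. By Theorem~\ref{thm:local} the map $\tau_S$ is a submersion on a dense open subset of $\calT_g$. Hence the image under $\tau_S$ of any non-empty open set has non-empty interior.

Let $\Delta\subset\calM_g$ be open and non-empty, with preimage $\calT_\Delta\subset\calT_g$, and let $O_\Delta\subset\CC^n$ be the interior of $\tau_S(\calT_\Delta)$. We claim that the open set $\tau_S^{-1}(O_\Delta)$ is dense in $\calT_g$. Let $U\subset\calT_g$ be open and non-empty, and choose a non-empty open set $B\subset\tau_S(U)$. The set $\tau(\calT_\Delta)$ contains a full $\Gamma$-orbit. By Proposition~\ref{prop:orbit} the open set $\calT_\Delta\cap\tau_S^{-1}(B)$ is therefore not empty. Its image under $\tau_S$ has non-empty interior, so $O_\Delta$ meets $B$. Thus $\tau_S^{-1}(O_\Delta)$ meets $U$, which proves the claim.

Now let $\Delta$ run through a countable basis of the topology of $\calM_g$. The intersection of the sets $\tau_S^{-1}(O_\Delta)$ is residual. For $x$ in this intersection, every $\Delta$ contains a curve that has a marking $x'$ with $\tau_S(x')=\tau_S(x)$.
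\end{proof}

\begin{rem}
The exceptional set in (a) always contains non-hyperelliptic curves. Indeed, by Rauch's criterion the Jacobian determinant of $\tau_S$ vanishes at the hyperelliptic points, where the products $\omega_i\omega_j$ span a space of dimension only $2g-1$. Its zero locus is thus a non-empty hypersurface, while the hyperelliptic locus has codimension $g-2\ge2$. So no fixed set of $3g-3$ periods is a coordinate system at all non-hyperelliptic points.
\end{rem}

If the marking may be chosen, then (a) takes an algebraic form.

\begin{cor}
There is a non-empty Zariski open subset of $\calM_g$ such that the following holds for every curve $X$ in it and every $S$ with $|S|=3g-3$. For a general basis $\omega_1,\ldots,\omega_g$ of $H^0(X,K_X)$, the products $\omega_i\omega_j$, $(i,j)\in S$, form a basis of $H^0(X,2K_X)$. Moreover, $X$ has a marking at which $\tau_S$ is a system of local coordinates.
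\end{cor}
\begin{proof}
There are finitely many sets $S$, so we may fix one. The condition on the products defines a Zariski open subset of the frame bundle of the Hodge bundle over the moduli stack. This subset is non-empty by (a) and Rauch's criterion, and its image in $\calM_g$ is Zariski open.

Let $X$ lie in this image, and let $y$ be one of its period matrices. A change of marking by $\left(\begin{smallmatrix}A&B\\ C&D\end{smallmatrix}\right)\in\Gamma$ multiplies the normalized basis by $(Cy+D)^{-1}$. Since $\Gamma$ is Zariski dense in $\Sp(2g,\CC)$, these matrices are Zariski dense in $\GL_g(\CC)$. Hence the normalized basis of some marking satisfies the condition.
\end{proof}

Our last application concerns a bounded plane domain $D$ whose boundary consists of disjoint analytic Jordan curves $\beta_0,\ldots,\beta_g$. Let $h_i$ be the harmonic function on $D$ that equals $1$ on $\beta_i$ and $0$ on the other boundary curves. The \emph{capacitance coefficients} of $D$ are
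$$
 c_{ij}:=\int_D\nabla h_i\cdot\nabla h_j,\qquad 1\le i\le j\le g.
$$
The conformal classes of such domains depend on $3g-3$ real parameters.

\begin{cor}
For almost every conformal class of $D$, any $3g-2$ of the capacitance coefficients determine $D$ up to conformal or anticonformal equivalence, among all such domains with $g+1$ boundary curves.
\end{cor}
\begin{proof}
Let $X$ be the Schottky double of $D$, a curve of genus $g$. We take as $A$-cycles the doubles of disjoint arcs from $\beta_0$ to $\beta_1,\ldots,\beta_g$, and as $B$-cycles the curves $\beta_1,\ldots,\beta_g$. The normalized differentials are then the extensions to $X$ of the forms $\partial h_j$, and by Green's formula $\tau_{jk}=\frac{i}{2}c_{jk}$.

The marked doubles form a totally real analytic submanifold of $\calT_g$ of real dimension $d$. A complex submanifold of positive codimension meets it in a set of measure zero. So for almost every $D$ the double satisfies part (b) of the Main Theorem, and it has no non-trivial holomorphic automorphism.

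If $D'$ has the same $3g-2$ coefficients as such a $D$, then its double is isomorphic to $X$. Two antiholomorphic involutions of $X$ differ by a holomorphic automorphism, so $X$ has only one. The isomorphism therefore takes $D'$ onto $D$ or onto its mirror image.
\end{proof}

\end{document}
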